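\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Tan}{\mathfrak{Tan}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\bM}{\overline{\mathfrak{M}}}
\newcommand{\bN}{\overline{\mathfrak{N}}}
\newcommand{\bTan}{\overline{\mathfrak{T}}\mathfrak{an}}
\newcommand{\bOp}{\overline{\mathfrak{O}}\mathfrak{p}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\e}{\vec{e}}
\newcommand{\mc}{\mathcal}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}

\title[Stable cohomology of dormant opers and Tango structures]{Stable cohomology of the moduli of\\ dormant opers and Tango structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

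\begin{abstract}
We prove the analogue of Mumford's conjecture for the moduli stack of dormant $\mathrm{PGL}_2$-opers in every odd characteristic: in a fixed degree and for large genus, its $\ell$-adic cohomology agrees with that of the moduli stack of curves. We prove the same assertion for Tango structures (equivalently, dormant generic Miura $\mathfrak{sl}_2$-opers) in characteristic $3$. For Tango structures in higher characteristic, we show that the $\kappa$-classes are stably independent, and we reduce the full assertion to its case of degree $0$. As applications, we determine rational Picard groups and arbitrarily many leading terms of the number of points over a finite field.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the global topology of two moduli stacks which are defined only in positive characteristic, namely those of dormant $\mathrm{PGL}_2$-opers and of Tango structures. The main result (cf. Theorem \ref{main}) computes their stable cohomology, subject to a connectedness condition which holds for opers in every odd characteristic and for Tango structures in characteristic $3$. We now describe the background and the statements.

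\subsection*{0.1}
Let $p$ be an odd prime and $X$ a proper smooth curve of genus $g>1$ over $k:=\overline{\mathbb F}_p$. A \emph{Tango structure} on $X$ is given by a nonzero exact differential whose divisor is divisible by $p$ (cf. \cite{Tan}). Such structures underlie Raynaud's counterexamples to Kodaira vanishing (cf. \cite{Ray}).

In \cite{Wak1}, Y. Wakabayashi asked how numerous, and how exceptional, the curves carrying them are. He identified Tango structures with dormant generic Miura $\mathfrak{sl}_2$-opers. He deduced that their moduli stack $\Tan_g$ is smooth of dimension $2g-2+\frac{2g-2}{p}$ and finite over the moduli stack $\M_g$ of curves. Its image therefore has codimension $\frac{(p-2)(g-1)}{p}$, which grows linearly with $g$.

\subsection*{0.2}
Forgetting the Miura structure leaves a \emph{dormant $\mathrm{PGL}_2$-oper}, i.e., a projective connection with vanishing $p$-curvature. S. Mochizuki proved that the moduli stack $\Op_g$ of these objects is smooth, connected, and finite flat over $\M_g$ (cf. \cite[Chap.\,II, Theorem 2.8]{Moc}). By \cite{Wak2}, the degree of this covering is a Verlinde number, and for $p\geq5$ it grows exponentially with $g$.

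The stable cohomology of $\M_g$ is the polynomial ring on the classes $\kappa_i$. This was conjectured by Mumford and proved by Madsen and Weiss, following Harer's stability theorem (cf. \cite{Har}, \cite{MW}). Those proofs use mapping class groups, which are not available for $\Op_g$ or $\Tan_g$. We are not aware of an earlier computation, in large genus, of a cohomology group of positive degree of $\Tan_g$, or of $\Op_g$ for $p\geq5$.

\subsection*{0.3}
For $\e\in\{1,\dots,p-1\}^r$ (where $r=0$ is allowed), denote by $\Op_{g,\e}$ and $\Tan_{g,\e}$ the corresponding stacks over $\M_{g,r}$, with exponents $\e$ at the marked points (cf. \S\,\ref{stacks}). Let $\ell\neq p$ be a prime.

\begin{intthm}[cf. Theorem \ref{main}]\label{A}
Fix an odd prime $p$, exponents $\e$, and a degree $s$. For all sufficiently large $g$, the pull-back
\[
H^s(\M_{g,r},\Ql)\longrightarrow H^s(\Op_{g,\e},\Ql)
\]
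is an isomorphism. In particular, the stable cohomology of the moduli stack of dormant $\mathrm{PGL}_2$-opers is $\Ql[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_r]$.
\end{intthm}

\begin{intthm}[cf. Propositions \ref{indep} and \ref{three}, Theorem \ref{main}]\label{B}
Fix $\e$ and $s$, and let $g$ be sufficiently large with $2g-2\equiv\sum_i(e_i-1)\bmod p$. Consider the pull-back
\[
H^s(\M_{g,r},\Ql)\longrightarrow H^s(\Tan_{g,\e},\Ql).
\]
\begin{itemize}
\item[(i)] It is injective for every odd $p$.
\item[(ii)] It is an isomorphism if $p=3$.
\item[(iii)] For $p\geq5$, it is an isomorphism provided that, for each $\e\,'$, the stack $\Tan_{g',\e\,'}$ is connected (or empty) for all large $g'$.
\end{itemize}
\end{intthm}

The proviso in (iii) is the case $s=0$ of the conclusion. We do not prove it for $p\geq5$, so (iii) is conditional. All the other results stated in this Introduction are unconditional.

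\subsection*{0.4}
In characteristic $3$, these results give a quantitative answer to the question recalled in \S\,0.1. Let $P(j)$ denote the number of partitions of $j$, and count points of stacks with the weight $1/\sharp\mathrm{Aut}$.

\begin{intthm}[cf. \S\,\ref{app}]\label{C}
Let $(\N_g,d)$ be either $(\Op_g,3g-3)$ with $p$ odd, or $(\Tan_g,\frac{8(g-1)}{3})$ with $p=3$ and $3\mid g-1$.
\begin{itemize}
\item[(i)] For each $s$ and each sufficiently large $g$, as $q$ runs over the powers of $p$,
\[
\sharp\N_g(\mathbb F_q)=\sum_{j=0}^{s}P(j)\,q^{d-j}+O(q^{d-s-1}).
\]
\item[(ii)] For large $g$, the space $\mathrm{Pic}(\N_g)\otimes\mathbb Q$ has dimension one and is spanned by $\kappa_1$. Every line bundle on the generic curve over $\N_g$ has a positive power which is a power of the canonical bundle.
\end{itemize}
\end{intthm}

\subsection*{0.5}
The proof has two parts. First, we show that a non-tautological class stays non-tautological when almost all of the genus is moved into a constant tail. The geometric input is the hard Lefschetz theorem, combined with the vanishing of tautological classes of high degree. Second, we deform this tail so that the rest of the curve acquires many unordered points of exponent $2$. The moduli problem then becomes linear, and its pure classes are tautological.

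Several ideas come from earlier work. Induction over the boundary is due to Arbarello and Cornalba \cite{AC}. Lemma \ref{HL} extends to higher degrees Looijenga's deduction of Diaz's bound from tautological vanishing \cite{Lo1}. Lemma \ref{extend} follows Pikaart's proof of the purity of stable classes \cite{Pik}, which uses injectivity of Euler classes in the manner of \cite{AB}. The closest stability theorems are those of Chen--Larson \cite{CL} and Tosteson \cite{Tos} for complex strata of differentials with many simple zeros; \S\,\ref{linT} treats the analogous range here. Theorems \ref{A} and \ref{B} require no such zeros. The theorem of Madsen and Weiss is used, and is not reproved.

\section{Preliminaries}

In this section, we fix notation and collect the results to be quoted. All stacks are separated Deligne--Mumford stacks of finite type over $k$. We write $H^*(-)$ for cohomology with coefficients in $\Ql$, and omit Tate twists.

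\subsection{Weights and links}\label{weights}
The coarse space of a smooth stack is a rational homology manifold with the same cohomology. Hence duality, weights and the hard Lefschetz theorem apply (cf. \cite{Del}, \cite{BBD}).

Let $Y$ be smooth. A class in $H^s(Y)$ is \textbf{pure} if it has weight $s$. For example, classes pulled back from a smooth proper stack are pure. Let $Z\subset Y$ be closed and nowhere dense, and let $Z'\to Z$ be proper and surjective with $Z'$ smooth. We use three standard consequences of the theory of weights.
\begin{itemize}
\item[(W1)] A pure class on $Y\setminus Z$ extends to a pure class on $Y$.
\item[(W2)] A pure class on $Y$ vanishing on $Y\setminus Z$ is a Gysin image from $Z'$.
\item[(W3)] If $Y$ is proper, a class vanishing on $Z'$ comes from $H^*_c(Y\setminus Z)$.
\end{itemize}

Suppose that $Z$ is a normal crossing divisor. The \textbf{link} of a locally closed stratum is its normal bundle minus the coordinate hyperplanes. A class on $Y$ vanishing on $Y\setminus Z$ pulls back to zero on every link. If $L_\nu$ is the link of the stratum of codimension $\nu$, with $L_0=Y\setminus Z$, then the stratification gives a spectral sequence
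\begin{equation}\label{SS}
E_1^{\nu,i}=H^i(L_\nu,\mathrm{sgn})\ \Longrightarrow\ H^{\nu+i}(Y,Z).
\end{equation}
Here $\mathrm{sgn}$ is the sign local system of the branches, and $d_1$ is the alternating sum of the specialization maps.

\subsection{Moduli of curves}
Write $R_r:=\Ql[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_r]$, with $\deg\kappa_j=2j$ and $\deg\psi_i=2$. It maps to $H^*(\bM_{g,r})$. We use the $\kappa$-classes which are additive under gluing.
\begin{itemize}
\item[(M1)] The map $R_r\to H^*(\M_{g,r})$ is bijective in degree $s$ if $g\geq2s+3$ (cf. \cite{Har}, \cite{Iva}, \cite{Lo2}, \cite{MW}).
\item[(M2)] Every $A\in H^2(\bM_{g,r})$ satisfies $A^{g+1}=0$ on $\M_{g,r}$.
\end{itemize}
For (M2), note that $A$ restricts to a combination of $\kappa_1$ and the $\psi_i$ by \cite{AC}. Tautological classes of codimension $>g$ vanish on $\M_{g,r}$ by \cite{Ion}, \cite{GV}. These results over $\mathbb C$ carry over to $k$, because $\bM_{g,r}$ is smooth and proper over $\mathbb Z$ with relative normal crossing boundary.

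\subsection{Dormant opers and pre-Tango structures}\label{stacks}
Let $\e\in\{1,\dots,p-1\}^r$. Denote by $\bOp_{g,\e}$ the stack of pointed stable curves with a dormant $\mathrm{PGL}_2$-oper of radii $\pm e_i/2$. Denote by $\bTan_{g,\e}$ the stack of pointed stable curves with a pre-Tango structure of monodromies $-e_i$. By \cite[Theorem 5.4.1]{Wak1}, the latter classifies dormant generic Miura $\mathfrak{sl}_2$-opers of exponents $\e$. In both cases we call $e_i$ the \textbf{exponent}. For opers it matters only up to sign modulo $p$. We drop the bar for the locus of smooth curves.

The points of these stacks have a concrete description (cf. also \cite{Hos}). Let $(X,\{x_i\})$ be smooth with function field $K$. Put $e_{x_i}:=e_i$, and $e_x:=1$ at all other points.
\begin{itemize}
\item A pre-Tango structure is a line $K^p\,df\neq0$ with $\mathrm{ord}_x(df)\equiv e_x-1\bmod p$ for all $x$.
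\item A dormant oper is given by its space of solutions, a $2$-dimensional $K^p$-subspace $V\subset K$ taken up to multiplication by $K^\times$. The orders at $x$ of the nonzero elements of $V$ fill two classes modulo $p$, and these must differ by $\pm e_x$.
\end{itemize}
The oper underlying $K^p\,df$ is $K^p+K^pf$.

From now on, $\N$ stands for either $\Op$ or $\Tan$. We call $(g,\e)$ \textbf{admissible} if $2g-2+r>0$ and, when $\N=\Tan$, if $p$ divides $2g-2-\sum_i(e_i-1)$.
\begin{itemize}
\item[(F1)] $\bN_{g,\e}$ is smooth, and finite over $\bM_{g,r}$. It has pure dimension $3g-3+r$ if $\N=\Op$, and pure dimension
\begin{equation}\label{dim}
2g-2+r+\frac{2g-2-\sum_i(e_i-1)}{p}
\end{equation}
if $\N=\Tan$. The boundary of $\bM_{g,r}$ pulls back to a normal crossing divisor, with one reduced branch for each node.
\item[(F2)] The pull-back of $\bN_{g,\e}$ by a gluing morphism $\prod_v\bM_{g_v,r_v}\to\bM_{g,r}$ is the disjoint union of the stacks $\prod_v\bN_{g_v,\e_v}$. The union runs over the assignments of exponents $(e,p-e)$ to the two branches of each node.
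\item[(F3)] $\bN_{g,(\e,1)}$ is the universal curve over $\bN_{g,\e}$.
\end{itemize}

For opers, (F1) and (F2) follow from \cite[Chap.\,II, Theorem 2.8]{Moc} and \cite[Theorems B and C]{Wak3}. For pre-Tango structures, (F1) is \cite[Theorems 3.8.3 and 6.3.2]{Wak1}, together with the unobstructedness of logarithmic deformations in \cite[Lemma 6.3.1]{Wak1}. Assertion (F2) holds for them because logarithmic connections on the logarithmic canonical bundle glue exactly when their residues are opposite, and the remaining conditions can be tested away from the nodes.

Over smooth curves, the natural morphism in (F3) is a closed immersion into a smooth stack, and it is surjective by the description above. This isomorphism extends over the boundary, since both sides are normal and finite over $\bM_{g,r+1}$.

In view of (F3), a marked point of exponent $1$ is called \textbf{free}. We write $1^m$, $2^b$, etc., for repeated exponents.

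\begin{lemma}\label{nonempty}
For each $\e$, the stack $\N_{g,\e}$ is nonempty for all large admissible $g$.
\end{lemma}
\begin{proof}
Given $e$, choose $m\geq2$ with $m\equiv-e\bmod p$. On the curve $y^m=t^p-t$, the form $dy$ has exponent $e$ at infinity and exponent $1$ elsewhere. The invariant differential of a supersingular elliptic curve is exact and has exponent $1$ everywhere. Finally, $d\big(1/(t^p-t)\big)$ has exponent $p-1$ at the $p+1$ points of $\mathbb P^1(\mathbb F_p)$ and exponent $1$ elsewhere.

Use this last curve as a connector, glued to free points of other curves, and cap its unused points by elliptic curves. In this way we can join any two curves, and we can raise the genus of a curve by $p$. Hence $\bTan_{g,\e}\neq\emptyset$ for all large admissible $g$. For opers we can also raise the genus by $1$, by attaching an elliptic curve at a free point. The smooth curves are dense by (F1).
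\end{proof}

\subsection{Tautological classes}
We call a class on $\N_{g,\e}$ \textbf{tautological} if it is pulled back by $\pi:\N_{g,\e}\to\M_{g,r}$. Let $\mc K$ be the cone of $\Ql\to\pi_*\Ql$, and put $K^i(g,\e):=H^i(\M_{g,r},\mc K)$. The groups $K^i(g,\e)$ vanish for all $i<s$ if and only if $\pi^*$ is bijective in degrees $<s$ and injective in degree $s$. A class of degree $s$ is tautological if and only if its image in $K^s(g,\e)$ is zero.

\begin{lemma}\label{restrict}
Let $g\geq2s+3$, and let $U\subset\bN_{g,\e}$ be an open substack containing $\N_{g,\e}$. Let $\gamma\in H^s(U)$ be tautological on $\N_{g,\e}$. Let $\N_{g',\e\,'}\to U$ be a morphism given by attaching fixed curves. If $K^i(g',\e\,')=0$ for $i<s$, then the pull-back of $\gamma$ is tautological.
\end{lemma}
\begin{proof}
After subtracting an element of $R_r$, we may assume that $\gamma$ vanishes on $\N_{g,\e}$. Its pull-back then dies on the link, which is a torus bundle over $\N_{g',\e\,'}$. This bundle is pulled back from a torus bundle $L$ over $\M_{g',r'}$. By the Leray spectral sequence and the hypothesis, $K^s(g',\e\,')\to H^s(L,\mc K)$ is injective.
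\end{proof}

\section{Structures with many points of exponent $2$}

In this section, we fix $g$ and $\e$, with $r\geq1$ and $2g-2+r>0$, and add a large number $b$ of points of exponent $2$. Put $B:=\M_{g,r}$. Let $\mc C\to B$ be the universal curve, $\Omega$ its canonical bundle, and $F:\mc C\to\mc C^{(1)}$ the relative Frobenius morphism. Write
\[
E:=\sum_i(e_i-1)x_i,\qquad \mc C':=\mc C\setminus\bigcup_ix_i,\qquad \mc S:=\mathrm{Sym}^b_B\,\mc C'.
\]
The locus of reduced divisors in $\mc S$ is $\mc S^\circ=[\M_{g,r+b}/\Sy_b]$.

\subsection{Pre-Tango structures}\label{linT}

\begin{prop}\label{PT}
Let $b$ be sufficiently large, with $(g,(\e,2^b))$ admissible, and put $T:=\Tan_{g,(\e,2^b)}$.
\begin{itemize}
\item[(i)] $[T/\Sy_b]$ is nonempty and irreducible.
\item[(ii)] Every pure $\Sy_b$-invariant class on $T$ is tautological.
\item[(iii)] An $\Sy_b$-invariant element of $R_{r+b}$ which vanishes on $T$ vanishes on $\M_{g,r+b}$.
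\end{itemize}
\end{prop}
\begin{proof}
Let $\mc B\subset F_*\Omega(-E)$ be the vector bundle of locally exact forms. Let $\mc P\to B$ classify the following pairs $(L,\phi)$. The line bundle $L$ lies on a fiber of $\mc C^{(1)}$ and has degree $(2g-2-\deg E-b)/p$. The map $\phi:L\to\mc B$ is taken up to scalars, and its adjoint $F^*L\to\Omega(-E)$ vanishes at no $x_i$.

The divisor of the adjoint defines a finite morphism $\mc P\to\mc S$. The inverse image $\mc P^\circ$ of $\mc S^\circ$ maps to $[T/\Sy_b]$ by a finite morphism which is bijective on points. Hence $H^*(\mc P^\circ)=H^*(T)^{\Sy_b}$.

Since $b$ is large, recording the values at $x_1,\dots,x_r$ presents $\mc S$ as an affine-space bundle over a $\mathbb G_m^{r-1}$-torsor over a component of $\mathrm{Pic}(\mc C/B)$. The forms $t^{e_i-1}dt$ are exact. So, by Serre vanishing, $\mc P$ is an affine-space bundle over the pull-back of this torsor along $F^*$. On the fibers of the Picard schemes $F^*$ is a translate of an isogeny, and thus it induces an isomorphism on cohomology. The Gysin sequences now give $H^*(\mc S)\cong H^*(\mc P)$.

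Let $\mc D:=\mc C'\times_B\mathrm{Sym}^{b-2}_B\mc C'$. The map $(y,Z)\mapsto2y+Z$ is proper with image $\mc S\setminus\mc S^\circ$. The forms $dt$ and $t\,dt$ are exact, as $p$ is odd. Hence $\mc D_{\mc P}:=\mc D\times_{\mc S}\mc P$ is cut out of $\mc C'\times_B\mc P$ by two linear conditions, independent of each other and of the values at the $x_i$. It is therefore smooth of dimension $\dim\mc P-1$, and $H^*(\mc D)\cong H^*(\mc D_{\mc P})$ by the preceding argument. The cartesian square is transversal, so the two isomorphisms commute with the Gysin maps.

Assertion (i) follows, since $\mc P$ is irreducible. Assertion (ii) follows from (W1). For (iii), extend the class to a pure class on $\mc S$. By (W2), its pull-back to $\mc P$ is a Gysin image from $\mc D_{\mc P}$. Hence the class itself is a Gysin image from $\mc D$, and it vanishes on $\mc S^\circ$.
\end{proof}

\subsection{Dormant opers}

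\begin{prop}\label{PO}
Let $g\geq2$, and let $b$ be sufficiently large with $\deg E+b$ odd. Then every pure $\Sy_b$-invariant class of degree $s<2g$ on $O:=\Op_{g,(\e,2^b)}$ is tautological.
\end{prop}
\begin{proof}
\emph{Step 1: a linear model.} Choose $0\leq c<p$ such that
\[
a:=(2c+2g-2-\deg E-b)/p
\]
is an integer. It is odd. Put $\mc A:=\mc O(cx_1)$. The relative moduli space of stable bundles of rank $2$ and degree $a$ on $\mc C^{(1)}$ is smooth and projective over $B$. It has a universal bundle $\mc G$, because $a$ is odd and $\mc C$ has a section.

Let $\mc Q$ classify triples $(G,(l_i)_i,\phi)$. Here $G$ is such a bundle, $l_i$ is a line in its fiber at $F(x_i)$, and $\phi:G\to F_*\mc A$ is a nonzero map, up to scalars. We require that $\phi$ send the sections with value in $l_i$ to sections vanishing to order $\geq e_i$ at $x_i$. These are linear conditions. The bundles $G$ form a bounded family up to twisting, and $a\to-\infty$ as $b\to\infty$. Hence $\mc Q$ is a projective bundle over a product of $\mathbb P^1$-bundles over the moduli space. In particular, $\rho:\mc Q\to B$ is smooth and projective.

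The Wronskian $F^*\det G\to\mc A^{\otimes2}\otimes\Omega$ of $\phi$ vanishes along $E$. Let $\mc U\subset\mc Q$ be the open locus where $F^*G\to\mc A$ is surjective and the Wronskian has divisor $E+Z$ with $Z\in\mc S^\circ$. Over $\mc U$, the second order operator with solutions $\phi(G)$ has regular singularities of exponents $(0,e_i)$ at $x_i$ and $(0,2)$ along $Z$. It defines a morphism $u:\mc U\to[O/\Sy_b]$ over $\mc S^\circ$.

\emph{Step 2: $u^*$ is injective in degrees $<2g$.} Take a point of $O$, with solution space $V$. Choose a divisor $D$ such that at each $x$ the orders of the elements of $V$, viewed as sections of $\mc O(D)$, are $0$ and $e_x$ modulo $p$. Since $p$ is odd, $D$ is unique modulo $p$.

The bundle $G:=V\cap F_*\mc O(D)$ has a local basis of orders $0$ and $e_x$ at each $x$. Its Wronskian gives $p\deg G=2\deg D+2g-2-\deg E-b$, so $\deg D\equiv c\bmod p$. After rescaling $V$ and changing $D$ modulo $p$, we may take $D=cx_1$. The remaining ambiguity is tensoring $G$ by a point of the finite flat group scheme
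\[
J:=\mathrm{Ker}\big(F^*:\mathrm{Pic}^0(\mc C^{(1)}/B)\to\mathrm{Pic}^0(\mc C/B)\big).
\]
Thus $u$ factors through a morphism $\mc U/J\to[O/\Sy_b]$ which is injective on points. Its image is the locus where $G$ is stable.

Suppose that $G$ has a line subbundle $L$ with $2\deg L>a$. Let $\Sigma$ be the set of zeros of $F^*L\to\mc A$. The order of vanishing at $x\in\Sigma$ is $e_x$, so $\sum_{x\in\Sigma}e_x=c-p\deg L$. In particular, $\sharp\Sigma$ is bounded. Let $v_1,v_2$ be a basis of $V$ such that $v_1$ spans $L$ generically. Then $d(v_2/v_1)$ is a pre-Tango structure with exponent $p-e_x$ on $\Sigma$ and $e_x$ elsewhere, and it determines the oper. Mark the $m\leq\sharp\Sigma$ points of $\Sigma$ which are not yet marked. By \eqref{dim}, such structures form a family of dimension
\[
2g-2+r+b+m-\sharp\Sigma+a-2\deg L\ \leq\ 2g-3+r+b=\dim O-g.
\]

So the complement of the image of $u$ has codimension $\geq g$. By Zariski's main theorem, applied to the normal coarse spaces, $\mc U/J$ maps to an open substack by a universal homeomorphism. Since $\mc U\to\mc U/J$ is finite and flat, Step 2 follows.

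\emph{Step 3: every class on $\mc Q$ restricts on $\mc U$ to a class pulled back from $\mc S^\circ$.} Let $\xi:=\mc O_{\mc Q}(1)$, and put $\mc E:=F^*\mc G\otimes\xi^{-1}$ and $\Lambda_i:=l_i\otimes\xi^{-1}$.

On a fixed curve, the cohomology ring of the moduli space of stable bundles is generated by the K\"unneth components of $\mathrm{ch}(\mc G)$, where $\mc G$ is twisted rationally so that $c_1(\mc G|_{F(x_1)})=0$ (cf. \cite{New}, \cite{AB}). This holds over $k$ by lifting the curve. It follows that the K\"unneth components of $\mathrm{ch}(\mc E)$ and the classes $c_1(\Lambda_i)$ generate the cohomology of each fiber of $\rho$. Indeed, the subring they generate contains the cohomology of the moduli space, hence $c_1(\xi)$, hence the $c_1(l_i)$.

Let $f_m:\mc C^m\to B$ be the fiber power. Each monomial $\mu$ in the $c_1(\Lambda_i)$ and in the components of $\mathrm{ch}(\mc E)$ on the $m$ factors is a correspondence on $\mc C^m\times_B\mc Q$. It defines a morphism from a shift of $Rf_{m*}\Ql$ to $R\rho_*\Ql$. We have just seen that these morphisms are jointly surjective on cohomology sheaves. Each $Rf_{m*}\Ql$ is a sum of shifted semisimple local systems (cf. \cite{Del}). So a suitable direct summand of the sum of the sources maps isomorphically onto $R\rho_*\Ql$. Consequently, $H^*(\mc Q)$ is spanned by the push-forwards of the classes $\mu\cdot\gamma$ with $\gamma\in H^*(\mc C^m)$.

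Over $\mc U$ there is an exact sequence
\[
0\to\mc A\otimes\Omega(-E-Z)\to\mc E\to\mc A\to0,
\]
and $\Lambda_i$ is the fiber of its first term at $x_i$. Hence every $\mu$ is pulled back from $\mc C^m\times_B\mc S^\circ$, and Step 3 follows by base change.

Finally, let $\beta$ be a class as in the statement. By (W1) and Step 3, $u^*\beta=u^*\tau$ for some $\tau\in H^s(\mc S^\circ)$. By Step 2, $\beta=\tau$.
\end{proof}

\subsection{Independence of the tautological classes}
We now let $g$ vary again.

\begin{prop}\label{indep}
For fixed $\e$ and $s$, the map $H^s(\M_{g,r})\to H^s(\N_{g,\e})$ is injective for all large admissible $g$.
\end{prop}
\begin{proof}
For opers, $\pi$ is finite, flat and surjective, so the assertion is clear. Let $\N=\Tan$. By adding a free point, we may assume that $r\geq1$. Fix an admissible $g_1\geq2s+3$ and a large multiple $b$ of $p$, and put $T:=\Tan_{g_1,(\e,2^b)}$. For large $g$, Lemma \ref{nonempty} gives a point of $\Tan_{g-g_1-b+1,((p-2)^b)}$. Attaching it at the last $b$ points defines a morphism $\bTan_{g_1,(\e,2^b)}\to\bTan_{g,\e}$.

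Suppose that $\tau\in R_r$ has degree $s$ and vanishes on $\Tan_{g,\e}$. By (W2), on $\bTan_{g,\e}$ it is a Gysin image from the normalization of the boundary. Pulling back to $T$, we obtain
\[
\tau=\sum_{j=1}^b\psi_{r+j}\,\gamma_j
\]
with pure classes $\gamma_j$. After averaging, we may assume that $\Sy_b$ permutes the $\gamma_j$. Each $\gamma_j$ is then tautological, by Proposition \ref{PT} (ii) applied to $(\e,2)$ and $b-1$. By Proposition \ref{PT} (iii) and (M1), the displayed equality holds in $R_{r+b}$. Setting all $\psi_{r+j}$ equal to $0$ gives $\tau=0$.
\end{proof}

\section{Restriction to the boundary}

In this section, we show that the classes of low degree on $\bN_{g,\e}$ are detected on a single boundary divisor.

\subsection{A consequence of the hard Lefschetz theorem}

\begin{lemma}\label{HL}
If $\dim\bN_{g,\e}>s+g$, then a nonzero class in $H^s(\bN_{g,\e})$ has nonzero pull-back under some gluing morphism with one node.
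\end{lemma}
\begin{proof}
Suppose that all these pull-backs of $\alpha$ vanish. By (W3), $\alpha$ comes from $H^s_c(\N_{g,\e})$. Let $A$ be the pull-back of an ample class on $\bM_{g,r}$. By (M2), we have $A^{g+1}\alpha=0$. But $A$ is ample by (F1), and $g+1\leq\dim\bN_{g,\e}-s$. The hard Lefschetz theorem gives $\alpha=0$.
\end{proof}

\subsection{Connectedness}
Consider the following condition on $\N$ and $p$.
\begin{itemize}
\item[(Conn)] For each $\e$, the stack $\N_{g,\e}$ is connected for all large admissible $g$.
\end{itemize}
By (F3), the bound on $g$ may then be chosen to depend only on the number of non-free points. The same remark applies to Lemma \ref{nonempty}. The condition holds for $\N=\Op$, since every nonempty $\bOp_{g,\e}$ is irreducible (cf. \cite[Chap.\,II, Theorem 2.8]{Moc}, \cite[Theorem A]{Wak4}).

\begin{prop}\label{three}
If $p=3$, then {\rm(Conn)} holds for $\N=\Tan$.
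\end{prop}
\begin{proof}
We may assume that $r\geq3$. Let $Z$ be a connected component of $\bTan_{g,\e}$, with $g\geq1$. We claim that $Z$ meets the image of $\bTan_{g-1,(\e,2)}\times\bTan_{1,(1)}$.

Take a curve in $Z$ with as many nodes as possible. By Lemma \ref{HL} with $s=0$, each of its components $v$ satisfies $\dim\bTan_{g_v,\e_v}\leq g_v$. By \eqref{dim}, either $g_v=0$, or $g_v=1$ and $\e_v=(1)$. If the second case occurs, the claim holds. Otherwise there is a non-separating node, and its branches have exponents $1$ and $2$. By (F3), the first branch moves freely on the partial normalization. Moving it to the second branch produces a nodal elliptic tail, and the claim holds again.

By induction, every connected component meets the image of $\bTan_{0,(\e,2^g)}\times(\bTan_{1,(1)})^g$. The stack $\bTan_{1,(1)}$ is connected by \cite[Corollary 6.4.2]{Wak1}. For large $g$, the group $\Sy_g$ permutes the components of $\bTan_{0,(\e,2^g)}$ transitively, by Proposition \ref{PT} (i). So this image is connected.
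\end{proof}

\subsection{Special tails}
From here to the end of \S\,\ref{stable}, we assume (Conn). Fix a positive multiple $h$ of $p$ such that
\[
\mc T:=\N_{h,(p-1)}
\]
is nonempty and connected, and fix a point $Y_*\in\mc T$.

Let $r\geq1$. A node is \textbf{special} if it cuts off an unmarked subcurve of arithmetic genus $h$ and has exponent $1$ on the other side. We call that subcurve a \textbf{special tail}. Let $\Delta\subset\bN_{g,\e}$ be the divisor of curves having a special node.

\begin{prop}\label{detect}
Fix $s$ and $n$. If $g$ is large and $\e$ has at most $n$ non-free entries, then $H^s(\bN_{g,\e})\to H^s(\Delta)$ is injective.
\end{prop}
\begin{proof}
Let $\alpha\neq0$. Choose a gluing morphism from $\prod_v\bN_{g_v,\e_v}$, with as many nodes as possible, under which $\alpha$ has nonzero pull-back. Choose a nonzero K\"unneth component, of multidegree $(s_v)_v$. By maximality, Lemma \ref{HL}, and (F1),
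\[
2g_v-3+\frac{2r_v}{p}\ \leq\ \dim\bN_{g_v,\e_v}\ \leq\ s_v+g_v .
\]
So all $g_v$ and $r_v$ are bounded in terms of $s$ and $p$. At most $s$ vertices have $s_v>0$. At the other vertices we can fix points in such a way that $\alpha$ stays nonzero on $\prod_{s_v>0}\bN_{g_v,\e_v}$.

Glue the fixed curves to one another. The result has a bounded number of connected components and a bounded number of non-free marked points. Its total genus is $g-O(1)$. So one component $Y$ has large genus. By (Conn), $Y$ lies in a connected stack $\bN_{g',\e\,'}$. By Lemma \ref{nonempty}, this stack contains a curve with a special tail. Replacing $Y$ by that curve does not change the pull-back of $\alpha$, and the new family lies in $\Delta$.
\end{proof}

\section{The stable cohomology}\label{stable}

In this section, we prove the following assertion by induction on $s$.
\begin{itemize}
\item[$(\mathrm S_s)$] For each $n$ there is a bound such that $K^i(g,\e)=0$ for all $i<s$, whenever $(g,\e)$ is admissible, $g$ exceeds the bound, and $\e$ has at most $n$ non-free entries.
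\end{itemize}
The bound does not depend on the number of free points. Assertion $(\mathrm S_1)$ follows from (Conn), Lemma \ref{nonempty} and (M1). In \S\S\,\ref{free}--\ref{ext}, we fix $s\geq1$ and assume $(\mathrm S_s)$. We also assume that $r\geq1$.

\subsection{Free points}\label{free}
Let $\mc C^m$ be the fiber power of the universal curve over $B=\M_{g,r}$. Let $\mc C[m]$ be the inverse image of $B$ in $\bM_{g,r+m}$. There is a contraction $\mc C[m]\to\mc C^m$, and both stacks contain $\M_{g,r+m}$. We also write $\mc K$ for the pull-backs of the complex $\mc K$ on $B$. This is consistent by (F3).

\begin{lemma}\label{Lfree}
Let $g$ be large in terms of $s$ and $\e$, and let $m\geq0$.
\begin{itemize}
\item[(i)] Let $U$ be $\mc C^m$, or a nonempty open union of strata of $\mc C[m]$. Then restriction gives $H^s(U,\mc K)\cong K^s(g,(\e,1^m))$.
\item[(ii)] Let $\gamma\in H^s(\mc C^m,\mc K)$ be nonzero. Then there is $I\subset\{1,\dots,m\}$ with $\sharp I\leq s+1$ such that $\gamma$ is nonzero on the locus $\mc C^I$ where the points outside $I$ equal $x_1$.
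\end{itemize}
\end{lemma}
\begin{proof}
The complement of $\M_{g,r+m}$ in $U$ has strata of the form $\M_{g,r+m'}\times\prod\M_{0,j}$, which are smooth over $B$. By $(\mathrm S_s)$ and relative purity, the cohomology of $\mc K$ with supports in them vanishes in degrees $\leq s+1$. This proves (i).

The section $x_1$ splits the direct image of $\Ql$ under $\mc C\to B$ as $\Ql\oplus\mc V$, where $\mc V$ lies in degrees $\geq1$. Hence
\[
H^s(\mc C^m,\mc K)=\bigoplus_IH^s(B,\mc K\otimes\mc V^{\otimes I}).
\]
Since $\mc K$ lies in degrees $\geq-1$, only the subsets with $\sharp I\leq s+1$ contribute. Restriction to $\mc C^I$ is the projection onto the summands indexed by the subsets of $I$. This proves (ii).
\end{proof}

\subsection{Splitting off one tail}
Let $\N^+_{g,\e}\subset\bN_{g,\e}$ be the open substack of curves which consist of one smooth component with any number of smooth special tails attached. Put
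\[
A^i(g,\e):=H^i(\N^+_{g,\e},\ \Delta\cap\N^+_{g,\e}).
\]
Let $\N^1_{g,\e}\subset\N^+_{g,\e}$ be the open locus with at most one tail. In this subsection, ``large'' means large in terms of $s$ and the number of non-free points.

\begin{lemma}\label{Koszul}
Let $g$ be large.
\begin{itemize}
\item[(i)] $A^i(g,\e)=0$ for $i<s$.
\item[(ii)] Suppose that $\gamma\in H^s(\N^1_{g,\e})$ is tautological on $\N_{g-h,(\e,1)}\times\{Y_*\}$. Then there is $\tau\in R_r$ such that $\gamma|_{\N_{g,\e}}-\tau$ comes from $A^s(g,\e)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use \eqref{SS}. Put $W:=H^*(\mc T)$, and let $\nu\leq s+2$. Once the tails are ordered, $L_\nu$ becomes a torus bundle $\widetilde L_\nu$ over $\N_{g-\nu h,(\e,1^\nu)}\times\mc T^\nu$. Its Euler classes are $-\psi_{r+j}-\psi'_j$, where $\psi'_j$ belongs to the $j$-th tail.

By $(\mathrm S_s)$ and (M1), the map from $R_{r+\nu}\otimes W^{\otimes\nu}$ to the cohomology of the base is bijective in degrees $<s$ and injective in degree $s$. The Euler classes form a regular sequence in this ring. Applying the Gysin sequence $\nu$ times, we find that
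\[
R_r\otimes W^{\otimes\nu}\longrightarrow H^*(\widetilde L_\nu)
\]
is also bijective in degrees $<s$ and injective in degree $s$. Here we may let $R_r$ act through $\bM_{g,r}$, because the $\kappa$-classes of the whole curve differ from those of the main component by elements of $W^{\otimes\nu}$.

Taking sign-isotypic parts gives maps $R_r\otimes\bigwedge^\nu W\to E_1^{\nu,*}$ with the same properties, where the exterior power is the graded one. All the classes in the source extend when the main component acquires one more tail. So, up to nonzero scalars, $d_1$ acts on them by exterior multiplication with $1\in W$. The resulting complex
\begin{equation}\label{K}
0\to R_r\to R_r\otimes W\to R_r\otimes{\textstyle\bigwedge^2}W\to\cdots
\end{equation}
is exact. Thus $E_2^{\nu,i}=0$ for $i<s$ and $\nu\leq s+1$, which proves (i).

For (ii), consider the K\"unneth components of $\gamma$ on $\N_{g-h,(\e,1)}\times\mc T$. They all come from $R_{r+1}\otimes W$: the component of bidegree $(s,0)$ by hypothesis, and the others by $(\mathrm S_s)$. Hence $d_1\gamma$ is a cocycle of \eqref{K}, and so it equals $d_1\tau$ for some $\tau\in R_r$. The higher differentials of $\gamma-\tau$ land in groups which we have shown to be zero.
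\end{proof}

\begin{prop}\label{step}
Let $g$ be large. If $\gamma\in H^s(\N^1_{g,\e})$ is tautological on $\N_{g-h,(\e,1)}\times\{Y_*\}$, then it is tautological on $\N_{g,\e}$.
\end{prop}
\begin{proof}
We claim that $H^s(\bN_{g,\e},\Delta)\to A^s(g,\e)$ is surjective. Granting this, Lemma \ref{Koszul} (ii) shows that $\gamma-\tau$ extends from $\N_{g,\e}$ to a class on $\bN_{g,\e}$ which vanishes on $\Delta$. That class is zero by Proposition \ref{detect}, as required.

Let $\mc F$ be the extension by zero of $\Ql$ from $\bN_{g,\e}\setminus\Delta$. We call a node \emph{essential} unless it attaches a smooth special tail. Let $i_\nu:S_\nu\to\bN_{g,\e}$ be the locus of curves with exactly $\nu$ essential nodes. These loci form a stratification with $S_0=\N^+_{g,\e}$. It suffices to prove that $H^{s+1}(S_\nu,i_\nu^!\mc F)=0$ for $\nu\geq1$.

By stability, a special tail cannot properly contain another one. So the nodes inside a singular special tail are not special, and $S_\nu$ is locally the intersection of the branches of the essential nodes. Cutting at these nodes shows that $S_\nu$ is a disjoint union of finite quotients of products $\prod_v\N^+_{g_v,\e_v}$.

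In the normal direction to a non-special node, $i_\nu^!\mc F$ receives a factor in degree $2$. In the normal direction to a special node, it receives a factor in degrees $1$ and $2$. At least one essential node is not special. Hence the cohomology sheaves of $i_\nu^!\mc F$ lie in degrees $\geq\nu+1\geq2$. On each product $\prod_v\N^+_{g_v,\e_v}$, they are sums of copies of the external product of the sheaves $\mc F$ of the factors.

It is therefore enough to show that $\bigotimes_vA^*(g_v,\e_v)$ vanishes in degrees $\leq s-1$ when $\nu\leq s$. Some vertex has $g_v\geq(g-s)/(s+1)$, and it has at most $2s$ more non-free points than $\e$. Lemma \ref{Koszul} (i) applies to this vertex.
\end{proof}

\subsection{Extension of classes}\label{ext}
Fix $\e$, and let $g\geq2g_0$. We define two open substacks of $\bN_{g,\e}$.
\begin{itemize}
\item $U'$ consists of the curves on which $x_1$ lies on a component of geometric genus $\geq g_0$.
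\item $U''$ consists of the curves having a component of geometric genus $>g/2$.
\end{itemize}
In each case the component in question is unique, and we call it the \textbf{core}.

\begin{lemma}\label{extend}
If $g_0$ is large in terms of $s$ and $\e$, then every class in $H^s(\N_{g,\e})$ extends to $U'$ and to $U''$.
\end{lemma}
\begin{proof}
Stratify by the number $\nu$ of nodes lying on the core. The stratum $S$ with $\nu$ such nodes is smooth of codimension $\nu$. It is a disjoint union of finite quotients of products $\N_{g',\e\,'}\times Y$. Here $g'\geq g_0$, the vector $\e\,'$ has at most $r+2\nu$ entries, and $Y$ parametrizes the rest of the curve.

The obstruction to extending a class over $S$ lies in $H^{s+1-2\nu}(S)$, and it is killed by the Euler class of the normal bundle. Only the strata with $2\leq2\nu\leq s+1$ matter. Modulo classes of positive degree on $Y$, the Euler class is a product of nonzero linear forms in the $\psi$-classes of the core. By $(\mathrm S_s)$, the cohomology of $\N_{g',\e\,'}$ equals $R_{r'}$ in degrees $\leq s-1$. By Proposition \ref{indep}, $R_{r'}$ injects into it in degrees $\leq s+1$. So multiplication by the Euler class is injective on $H^{s+1-2\nu}(S)$, and the obstruction vanishes.
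\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Suppose that $\N$ satisfies {\rm(Conn)}. Then $(\mathrm S_s)$ holds for every $s$. In particular, for fixed $\e$ and $s$, we have $H^s(\M_{g,r})\cong H^s(\N_{g,\e})$ for all large admissible $g$.
\end{thm}
\begin{proof}
Assume $(\mathrm S_s)$. We shall show that, for each fixed $\e$ with $r\geq1$, every class in $H^s(\N_{g,\e})$ is tautological when $g$ is large. Together with Proposition \ref{indep}, this gives $K^s(g,\e)=0$. Lemma \ref{Lfree} then makes the bound independent of the number of free points. The case $r=0$ follows as well, because $K^s(g,\emptyset)$ is a direct summand of $K^s(g,(1))$. So we shall have proved $(\mathrm S_{s+1})$.

It suffices to treat $g=g_0+Mh$, where $g_0$ is fixed, large and admissible, and $M\to\infty$. Put
\[
\e\,':=(\e,1^{s+1}),\qquad h':=(M-s-1)h.
\]
Fix a multiple $b$ of $p$ for which Proposition \ref{PT} or Proposition \ref{PO} applies to $(g_0,\e\,')$. Take $M$ so large that $h'-b+1>g/2$, and that $\N_{h',(p-1)}$ and $\N_{h'-b+1,((p-2)^b)}$ are nonempty and connected.

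Suppose that $\alpha\in H^s(\N_{g,\e})$ is not tautological. By Lemma \ref{extend}, it has extensions $\alpha'$ to $U'$ and $\alpha''$ to $U''$.

\emph{Step 1: splitting off $M$ tails.} For $0\leq m\leq M$, let $\alpha_m$ be the pull-back of $\alpha'$ to $\N_{g-mh,(\e,1^m)}$, obtained by attaching $Y_*$ at each of the last $m$ points. If $m<M$, the same construction extends $\alpha_m$ to $\N^1_{g-mh,(\e,1^m)}$, and the extension restricts to $\alpha_{m+1}$. Proposition \ref{step} is uniform in the number of free points. So it shows successively that no $\alpha_m$ is tautological.

\emph{Step 2: merging the tails.} By Lemma \ref{Lfree} (i), $\alpha_M$ defines a nonzero class in $H^s(\mc C^M,\mc K)$ over $\M_{g_0,r}$. By Lemma \ref{Lfree} (ii), this class is nonzero on a diagonal $\mc C^{s+2}\subset\mc C^M$ along which $M-s-1$ of the points coincide.

Let $D\subset\mc C[M]$ be the stratum where exactly these points lie on one smooth rational component. Then $\alpha'$ gives a class in $H^s(\M_{g_0,r+M}\cup D,\mc K)$. By Lemma \ref{Lfree} (i), it is the pull-back of the class on $\mc C^M$. Now fix the rational component. The corresponding slice of $D$ maps isomorphically onto $\M_{g_0,r+s+2}\subset\mc C^{s+2}$. By Lemma \ref{Lfree} (i) again, the class is nonzero on this slice.

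For $Y\in\bN_{h',(p-1)}$, let
\[
\iota_Y:\N_{g_0,(\e\,',1)}\longrightarrow\bN_{g,\e}
\]
be the morphism which attaches $Y_*$ at the $s+1$ added points and $Y$ at the last point. We have shown that $\iota_Y^*\alpha'$ is not tautological when $Y$ is a rational curve carrying $M-s-1$ copies of $Y_*$. This class does not depend on $Y$, since $\bN_{h',(p-1)}$ is connected.

If $Y$ is smooth, then $\iota_Y$ lands in $U'\cap U''$. Lemma \ref{restrict}, applied to $\alpha'-\alpha''$, shows that $\iota_Y^*\alpha''$ is not tautological either. The curves $Y$ having a component of geometric genus $>g/2$ form a connected open substack. Hence $\iota_Y^*\alpha''$ is non-tautological for every such $Y$.

\emph{Step 3: opening the large tail.} Choose $Y_1\in\N_{h'-b+1,((p-2)^b)}$. Attaching $s+1$ copies of $Y_*$, and attaching $Y_1$ along $b$ points, defines a morphism
\[
\bN_{g_0,(\e\,',2^b)}\longrightarrow U''.
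\]
Let $\beta$ be the pull-back of $\alpha''$. It is pure, because the source is smooth and proper. It does not depend on $Y_1$, by connectedness. Permuting the marked points of $Y_1$ then shows that $\beta$ is $\Sy_b$-invariant. By Proposition \ref{PT} (ii) or Proposition \ref{PO}, $\beta$ is tautological on $\N_{g_0,(\e\,',2^b)}$.

Since $p\mid b$, the form $(t^b+t)\,dt$ on $\mathbb P^1$ is exact, has $b$ simple zeros, and has exponent $p-1$ at infinity. It defines a point $Y_0\in\N_{0,(p-1,2^b)}$. By Lemma \ref{restrict}, $\beta$ is tautological on $\N_{g_0,(\e\,',1)}\times\{Y_0\}$. But this restriction is $\iota_Y^*\alpha''$ for $Y=Y_0\cup Y_1$, which contradicts Step 2.
\end{proof}

Theorem \ref{A} follows, since opers satisfy (Conn). Theorem \ref{B} follows from Propositions \ref{indep} and \ref{three} and Theorem \ref{main}.

\section{Point counts and Picard groups}\label{app}

In this last section, we deduce Theorem \ref{C}. Let $(\N_g,d)$ be as in that theorem.

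\subsection{Points over finite fields}
The stack $\N_g$ and the classes $\kappa_j$ are defined over $\mathbb F_p$. Let $g$ be so large that $H^*(\N_g)$ agrees with $R_0$ in degrees $\leq2s+1$. By Poincar\'e duality, for $0\leq j\leq s$ we have
\[
H_c^{2d-2j}(\N_g)\cong\Ql(j-d)^{\oplus P(j)},\qquad H_c^{2d-2j-1}(\N_g)=0.
\]
The remaining groups have weights $\leq2d-2s-2$. The Lefschetz trace formula (cf. \cite{Beh}) now gives Theorem \ref{C} (i).

\subsection{Line bundles}
The cycle class map $\mathrm{Pic}(\bN_{g,\e})\otimes\Ql\to H^2(\bN_{g,\e})$ is injective, because numerically trivial line bundles on a projective variety over $\overline{\mathbb F}_p$ are torsion. The kernel of $H^2(\bN_{g,\e})\to H^2(\N_{g,\e})$ is spanned by the boundary divisors. Hence $\mathrm{Pic}(\N_{g,\e})\otimes\Ql$ injects into $H^2(\N_{g,\e})$.

For large $g$, Theorem \ref{main} therefore shows that $\kappa_1,\psi_1,\dots,\psi_r$ form a basis of $\mathrm{Pic}(\N_{g,\e})\otimes\mathbb Q$. The case $r=0$ is the first assertion of Theorem \ref{C} (ii). A line bundle on the generic curve extends to the universal curve $\N_{g,(1)}$, where its class is a rational combination of $\kappa_1$ and $\psi_1$. Restricting back to the generic curve proves the second assertion.

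\end{document}
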